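\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\result}[1]{\par\medskip\noindent\fbox{\parbox{\dimexpr\textwidth-2\fboxsep-2\fboxrule\relax}{#1}}\par\medskip}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf Bulk locality for general spectra:\\ a classification of interacting functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Locality of a bulk operator in AdS can be expressed through sum rules on its boundary operator expansion. Levine and Paulos constructed complete sets of sum rules dual to interacting spectra, assuming $d<4$, equal external dimensions, and anomalous dimensions that are analytic in the level and decay as a power. We replace these assumptions by necessary and sufficient conditions on the spectrum, valid for all $d$ and all external dimensions. Complete dual sum rules exist for arbitrary bounded anomalous dimensions, and for some unbounded ones. The associated extremal solutions lie in a class governed by the sum rules whenever the anomalous dimensions asymptotically vary by less than $4/3$, and this constant is optimal. We also prove the interacting local block expansion that those authors conjectured. The main tool is an equivalence between locality and the oddness of a Dirichlet series in a strip.
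\end{abstract}

\tableofcontents

\section{Introduction}

A quantum field theory in AdS$_{d+1}$ defines a conformal theory on the boundary, and each bulk operator has a \emph{boundary operator expansion} (BOE) in the operators of that theory. The correlator of a bulk scalar with two boundary scalars reduces to a function of one cross-ratio, the \emph{form factor}
\begin{equation}\label{BOE}
F(z)=\sum_\nu c_\nu\,g_\nu(z)\,,\qquad \nu:=\Delta-\tfrac d2\,.
\end{equation}
Each block $g_\nu$ is singular on $z\ge1$, although the operators are spacelike separated there. Microcausality requires these singularities to cancel in the sum \cite{KL}, in which case $F$ is called \textbf{local}.

Levine and Paulos converted this requirement into sum rules adapted to a Generalized Free Field (GFF) spectrum \cite{LP1}. In \cite{LP2} they went on to interacting spectra
\begin{equation}\label{anom}
\Delta_n=2\ta+2n+\gamma_n\,,\qquad n\ge1\,.
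\end{equation}
They assumed that $d<4$, that the external dimensions are equal, that $\gamma_n=O(n^{-\eps})$, and that $\gamma_n$ is analytic in a wedge of the complex $n$-plane (separately for even and odd $n$). They then obtained a complete basis of functionals dual to $\{\Delta_n\}$, with actions
\begin{equation}\label{product}
\theta_n(\nu)=\prod_{m\ne n}\frac{\nu^2-\nu_m^2}{\nu_n^2-\nu_m^2}\,.
\end{equation}
Later work has extended the sum rules of \cite{LP1} to AdS$_2$ without parity \cite{Lop1} and applied them to flow equations \cite{Lop2,DL}. To our knowledge \cite{LP2} remains the most general result for interacting spectra. In this paper we determine exactly which spectra have such a basis.

Completeness only has a meaning once the growth of the data is specified. With $\br\nu:=1+|\nu|$ and $p\in\mathbb R$, we consider the classes
\begin{equation}
\cC_p=\Big\{c\ :\ \sum_\nu|c_\nu|\,\br\nu^{-p}<\infty\Big\}\,.
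\end{equation}
The polynomial bound with exponent $\alpha_F$ assumed in \cite{LP2} implies $c\in\cC_p$ for all $p>2\alpha_F+1-\frac d2$. We ask for functions $\theta_n$ with the following properties.

\result{
\textbf{Property 1): Completeness.} For all $c\in\cC_p$ the sums $\theta_n[F]:=\sum_\nu c_\nu\theta_n(\nu)$ converge absolutely, and they all vanish if and only if $F$ is local.

\medskip
\textbf{Property 2): Duality.} $\theta_n(\nu_m)=\delta_{nm}$.

\medskip
\textbf{Property 3): Admissibility.} For every $\mu$, the class $\cC_p$ contains the data of the \emph{local block}
\begin{equation}\label{LB}
\cL_\mu=g_\mu-\sum_n\theta_n(\mu)\,g_{\nu_n}\,.
\end{equation}}

The first two are the properties of \cite{LP2}. The third says that the extremal solutions \eqref{LB}, which solve the sum rules by duality, belong to the class on which those sum rules are complete.

The answer is phrased in terms of the canonical product of the spectrum,
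\begin{equation}\label{E}
E(\nu)=\prod_{n\ge1}\frac{\nu_n^2-\nu^2}{\nu_n^2+1}\,,\qquad D_n=\frac{\ud E}{\ud(\nu^2)}\Big|_{\nu=\nu_n}\,.
\end{equation}

\result{
\textbf{Conditions.} Take any $d\ge1$, any external dimensions and any $p\in\mathbb R$.
\[
\text{(A)}\ \ \frac{\Delta_n}{2n}\to1\,,\qquad
\text{(B)}\ \ E(x)\underset{x\to+\infty}{=}O(x^{2-p})\,,\qquad
\text{(C)}\ \ \sum_n\frac{1}{n^{p+2}|D_n|}<\infty\,.
\]
\textbf{Results.}
\begin{itemize}
\item The products \eqref{product} have Properties 1) and 2) \textbf{if and only if} (A) and (B) hold.
\item Some family of functions has Properties 1)--3) \textbf{if and only if} (A)--(C) hold. It is then given by \eqref{product}, and it is a Schauder basis for the space of all sum rules on $\cC_p$.
\item \textbf{Every bounded} sequence $\gamma_n$ satisfies (A) and (B) in an explicit range of $p$.
\item If $\limsup\gamma_n-\liminf\gamma_n<\frac43$, then (A)--(C) hold together in an explicit window of $p$. The constant $\frac43$ is \textbf{optimal}.
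\end{itemize}}

Let us comment on these statements.

Firstly, neither analyticity nor decay of $\gamma_n$ plays any role. This matters for the application in \cite{LP2} to extremal solutions of 1d crossing, for whose spectra analyticity had to be assumed. If $\gamma_n\to0$, at any rate and however irregularly, we obtain completeness in the same range $\ta>\alpha_F-1$ as \cite{LP2}.

Secondly, it was conjectured in Section 3.4.2 of \cite{LP2} that a local form factor can be re-expanded as $F=\sum_\mu c_\mu\cL_\mu$ for any of the spectra treated there. We prove this for a much larger class of spectra, with convergence on the whole cut plane, including $z\ge1$.

Finally, our functionals are defined by their actions, and our bases are bases of spaces of actions. In \cite{LP2} the analyticity of $\gamma_n$ also produces real-analytic kernels in $z$, forming a basis of a space of such kernels. We make no claim about those kernels, and do not need them.

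\subsubsection*{Key ideas of the paper}

The first step is to remove the hypergeometric functions. Two fractional integrals turn each block into the exponential $e^{-\nu\tau}$, where $z=1/\cosh^2\tau$. This is a version of Koornwinder's factorisation of the Jacobi transform \cite{Koo}. These integrals only sample the ray from $0$ to $z$, so they preserve analyticity in the cut plane. As a result, $F$ is local precisely when $\sum c_\nu e^{-\nu\tau}$ continues to an odd function in the strip $|\im\tau|<\pi/2$.

The second step is to write each local block as a contour integral of $1/E$, a classical device for Dirichlet series \cite{Ber,Levinson}. The integral makes locality manifest and gives a bound that is uniform in $\mu$. Completeness then follows by summing over $\mu$, with no perturbation around a free spectrum.

The third step is to identify all sum rules with a space of entire functions of exponential type. The description of functional actions as entire functions, and the use of Hadamard factorisation to find them, are due to \cite{LP2}. Criteria stated through a canonical product are familiar from the theory of bases of exponentials \cite{Pav,LS}, and our constant $\frac43$ is an analogue of the theorem of Kadets \cite{Kad}.

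\paragraph{Outline.}
\begin{itemize}
\item Section \ref{s2} reformulates locality in terms of a Dirichlet series.
\item Section \ref{s3} constructs the local blocks, and proves completeness and the local block expansion.
\item Section \ref{s4} determines all sum rules and proves the classification.
\item Section \ref{s5} translates the conditions into statements about anomalous dimensions.
\item Section \ref{s6} is a discussion. The more technical proofs are in the three appendices.
\end{itemize}

\section{Locality and Dirichlet series}\label{s2}

\subsection{Form factors and their growth}

Set $h=d/2$ and $\kappa=\Delta_{12}/2$, where $\Delta_{12}$ is the difference of the external dimensions. The blocks are \cite{LP1}
\begin{equation}\label{block}
g_\nu(z)=\frac{\Gamma(\frac\Delta2+\kappa)\Gamma(\frac\Delta2-\kappa)}{\pi\,\Gamma(\nu+1)}\;z^{\Delta/2}\,{}_2F_1\big(\tfrac\Delta2+\kappa,\tfrac\Delta2-\kappa;\nu+1;z\big)\,,
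\end{equation}
normalised so as to agree with \cite{LP2} at $\kappa=0$. We call $\nu$ \emph{allowed} if $\Delta>\max(0,h-1)$ and the prefactor is finite. In particular $\nu>-1$. This omits the identity and finitely many values at which the hypergeometric series terminates. Those blocks are local by themselves and drop out of the problem.

By \emph{BOE data} we mean real numbers $c_\nu$, supported on allowed values with finitely many below any bound, such that
\begin{equation}\label{subexp}
\sum_\nu|c_\nu|\,e^{-\eps\nu}<\infty\qquad\text{for all }\eps>0\,.
\end{equation}
This is equivalent to absolute convergence of \eqref{BOE} for $0<z<1$ (Appendix \ref{appA}). The form factor is then holomorphic in $\Omega_0$, and it is \emph{local} if it extends holomorphically to $\Omega$, where
\begin{equation}
\Omega=\mathbb C\setminus(-\infty,0]\,,\qquad\Omega_0=\Omega\setminus[1,\infty)\,.
\end{equation}
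The growth assumption of \cite{LP2}, read along the negative real axis, is $\sum|c_\nu||g_\nu(-x)|=O(x^{\alpha_F})$ as $x\to\infty$. We show in Appendix \ref{appA} that it implies
\begin{equation}\label{dict}
c\in\cC_p\qquad\text{for all }p>2\alpha_F+1-h\,.
\end{equation}

A \emph{spectrum} is an increasing sequence of allowed values $\nu_n\to\infty$ with distinct squares. The last restriction is forced by duality, since all sum rules will turn out to be even in $\nu$. The spectrum is \emph{separated} if $\inf_n(\nu_{n+1}-\nu_n)>0$. We write $X\asymp Y$ when $X/Y$ lies between two positive constants.

\subsection{Locality in a strip}

To any BOE data we associate the Dirichlet series
\begin{equation}
Z(\tau)=\sum_\nu c_\nu\,e^{-\nu\tau}\,,\qquad\re\tau>0\,,
\end{equation}
and we let $\Sigma$ be the strip $|\im\tau|<\pi/2$.

\result{
\textbf{Result 1.} $F$ is local if and only if $Z$ continues to an odd holomorphic function on $\Sigma$.

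\medskip
Moreover, fix a compact $K\subset\Omega$ and a set $X$ of allowed values with finitely many below any bound. There are $C,\eps>0$ and a compact $K'\subset\Sigma$ such that every local $F$ with data supported in $X$ obeys
\begin{equation}\label{cont}
\sup_K|F|\le C\Big(\sum_\nu|c_\nu|e^{-\eps\nu}+\sup_{K'}|Z|\Big)\,.
\end{equation}}

The proof is in Appendix \ref{appA}. No growth condition beyond \eqref{subexp} is needed, and the criterion does not involve $d$ or $\Delta_{12}$. For example, the free bulk field solution $g_\nu-g_{-\nu}$ has $Z=-2\sinh\nu\tau$. The form factor $z^{\ta}$ has $Z\propto\tanh\tau\,(\cosh\tau)^{h-2\ta}$.

\section{Interacting local blocks and completeness}\label{s3}

Throughout this section the spectrum satisfies (A). Nothing else is assumed unless stated.

\subsection{The canonical product}

We use three classical consequences of (A) \cite[\S\S5.1, 8.2]{Boas}. For every $\eps>0$,
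\begin{align}
&|E(\nu)|\le C_\eps\,e^{\frac\pi2|\im\nu|+\eps|\nu|}\qquad\text{for all }\nu\in\mathbb C\,,\label{E1}\\
&\log|E(\nu)|=\tfrac\pi2|\im\nu|+o(|\nu|)\qquad\text{uniformly in }|\im\nu|\ge\eps|\nu|\,,\label{E2}\\
&\limsup_{x\to+\infty}x^{-1}\log|E(x)|=0\,.\label{E3}
\end{align}
The products \eqref{product} are the entire functions
\begin{equation}\label{thetaE}
\theta_n(\nu)=\frac{E(\nu)}{D_n\,(\nu^2-\nu_n^2)}\,.
\end{equation}
Given $\mu\in\mathbb C$, one of the circles of radius $1$, $3$ or $5$ around $\mu$ stays at distance at least $1$ from $\pm\nu_n$. On that circle $|\nu^2-\nu_n^2|\ge n^2/(C\br\mu^2)$. The maximum principle and \eqref{E1} therefore give
\begin{equation}\label{thetab}
|\theta_n(\mu)|\le\frac{C_\eps\,e^{\frac\pi2|\im\mu|+\eps|\mu|}}{n^2|D_n|}\,.
\end{equation}
The data of $\cL_\mu$ satisfy \eqref{subexp} for all $\mu$ precisely when
\begin{equation}\label{cond}
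1/|D_n|\le e^{o(n)}\,.
\end{equation}
This mild condition follows from (C). It also holds for every separated spectrum satisfying (A) \cite{Ber,Levinson}.

\subsection{The local block expansion}

By \eqref{thetaE}, the sums $\theta_n[F]$ converge absolutely if and only if
\begin{equation}\label{absconv}
\sum_\mu|c_\mu|\,W(\mu)<\infty\,,\qquad W(\mu):=|E(\mu)|\,\br\mu^{-2}\,.
\end{equation}

\result{
\textbf{Result 2.} Assume (A), and let $c$ be BOE data satisfying \eqref{absconv}.

\medskip
(a) If $\theta_n[F]=0$ for all $n$, then $F$ is local.

\medskip
(b) Assume also \eqref{cond}. Then every $\cL_\mu$ is a local form factor, and on $\Omega_0$
\begin{equation}\label{expansion}
F=\sum_\mu c_\mu\,\cL_\mu+\sum_n\theta_n[F]\,g_{\nu_n}\,.
\end{equation}
The first sum converges absolutely and locally uniformly on all of $\Omega$.}

\paragraph{A contour integral.} Choose $L>2$ outside the spectrum and the support of $c$. For $\mu$ in that support, define
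\begin{equation}
M_\mu(\nu)=\frac{2\nu\,E(\mu)}{E(\nu)\,(\nu^2-\mu^2)}\,,\qquad
S^R_\mu(\tau)=\mathbf 1_{\mu<R}\,e^{-\mu\tau}-\sum_{\nu_n<R}\theta_n(\mu)\,e^{-\nu_n\tau}\,,
\end{equation}
and
\begin{equation}\label{Zmu}
Z_\mu(\tau)=S^L_\mu(\tau)+\int_{L+i\infty}^{L-i\infty}\frac{\ud\nu}{2\pi i}\,M_\mu(\nu)\,e^{-\nu\tau}\,.
\end{equation}
By \eqref{E2} the integral is holomorphic in $\Sigma$.

The function $Z_\mu$ is odd. To see this, suppose first that $E(\mu)\ne0$. The principal parts of $M_\mu$ are $\frac1{\nu-a}+\frac1{\nu+a}$, with coefficient $1$ for $a=\mu$ and $-\theta_n(\mu)$ for $a=\nu_n$. Since $M_\mu$ is odd, the integrals in $Z_\mu(\tau)$ and $Z_\mu(-\tau)$ combine into a clockwise contour around $|\re\nu|<L$. By \eqref{E2} it can be closed, and it gives $-S^L_\mu(\tau)-S^L_\mu(-\tau)$. If instead $\mu=\pm\nu_m$, then $Z_\mu=e^{-\mu\tau}-e^{-\nu_m\tau}$, which is also odd.

On the contour we have $|\nu^2-\mu^2|\ge|L^2-\mu^2|\ge\br\mu^2/C$. Hence for each compact $K'\subset\Sigma$,
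\begin{equation}\label{Zbound}
\sup_{K'}|Z_\mu|\le C_{K'}\,W(\mu)\qquad(\mu>L)\,.
\end{equation}
In Appendix \ref{appB} we close the contour to the right. We find radii $R_j\to\infty$ and numbers $\eta_j\to0$, both independent of $\mu$, such that for real $\tau\ge8$
\begin{equation}\label{close}
\Big|Z_\mu(\tau)-e^{-\mu\tau}+\sum_{\nu_n<R_j}\theta_n(\mu)\,e^{-\nu_n\tau}\Big|\le\eta_j\,W(\mu)+\mathbf 1_{\mu\ge R_j}\,e^{-\mu\tau}\,.
\end{equation}

\paragraph{Proof of (a).} Multiply by $c_\mu$ inside \eqref{close} and sum over $\mu$. The finite sum over $n$ vanishes by hypothesis, and the right-hand side tends to zero with $j$. Thus $Z=\sum c_\mu Z_\mu$ for $\tau\ge8$. By \eqref{Zbound} and \eqref{absconv}, this series defines an odd holomorphic function on $\Sigma$. Result 1 shows that $F$ is local.

\paragraph{Proof of (b).} Letting $j\to\infty$ in \eqref{close} identifies $Z_\mu$ with the Dirichlet series of $\cL_\mu$. So $\cL_\mu$ is local, and this argument applies to any allowed $\mu$.

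Next, for $\mu>L$ and any $\eps>0$,
\begin{equation}\label{fub}
\sum_n|\theta_n(\mu)|\,e^{-\eps\nu_n}\le C_\eps\big(W(\mu)+e^{-\eps\mu/4}\big)\,.
\end{equation}
Indeed, for $\nu_n\le\mu/2$ we have $|\theta_n(\mu)|\le CW(\mu)/|D_n|$. For $\nu_n>\mu/2$, equation \eqref{thetab} gives $|\theta_n(\mu)|\le C_\eps e^{\eps\mu/8}/|D_n|$. Both contributions can then be summed using \eqref{cond}.

The blocks obey $|g_\nu|\le Ce^{-\eps\nu}$ at large $\nu$ on compact subsets of $\Omega_0$ (Appendix \ref{appA}). So \eqref{fub} allows us to exchange the sums over $\mu$ and $n$, which gives \eqref{expansion}. Finally, inserting \eqref{Zbound} and \eqref{fub} into \eqref{cont} gives
\begin{equation}
\sup_K|\cL_\mu|\le C\big(W(\mu)+e^{-\eps\mu/4}\big)\qquad(\mu>L)
\end{equation}
for compact $K\subset\Omega$. This is summable against $|c_\mu|$.\hfill$\square$

\section{The space of sum rules and the classification}\label{s4}

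Result 2 says that the sum rules imply locality whenever they converge. We now ask when locality implies the sum rules.

\subsection{All sum rules}\label{allsr}

Call a function $\theta$ of the allowed values a \emph{sum rule on $\cC_p$} if $\sum c_\nu\theta(\nu)$ converges absolutely for all $c\in\cC_p$ and vanishes for the local ones. We assume no regularity of $\theta$, and no representation by a kernel. Let $\cB_p$ be the space of even entire functions of exponential type at most $\pi/2$ that are $O(\br\nu^{-p})$ on the real axis.

\result{\textbf{Result 3.} The sum rules on $\cC_p$ are exactly the restrictions of the elements of $\cB_p$.}

\paragraph{Elements of $\cB_p$ are sum rules.} Let $c\in\cC_p$ be local. Take a smooth even $\phi$ with compact support in $(-\frac\pi2,\frac\pi2)$, and set $\hat\phi(\nu)=\int\phi(t)e^{-i\nu t}\ud t$. By dominated convergence and the oddness of $Z$,
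\begin{equation}\label{gap}
\sum_\nu c_\nu\,\hat\phi(\nu)=\lim_{\eps\to0^+}\int\ud t\,\phi(t)\,Z(\eps+it)=\int\ud t\,\phi(t)\,Z(it)=0\,.
\end{equation}
Now let $\theta\in\cB_p$. Let $\chi$ be the Fourier transform of a smooth even function supported in $(-1,1)$, with $\chi(0)=1$. For $0<\eta<\frac12$, the function $\theta((1-\eta)\nu)\,\chi(\eta\nu)$ is even, has type less than $\pi/2$, and decays faster than any power on the real axis. By the Paley--Wiener theorem it is of the form $\hat\phi$ above. It is also $O(\br\nu^{-p})$ uniformly in $\eta$. Letting $\eta\to0$ in \eqref{gap} gives $\sum c_\nu\theta(\nu)=0$.

\paragraph{Sum rules lie in $\cB_p$.} Let $\theta$ be a sum rule. Then $\theta(\nu)=O(\nu^{-p})$ as $\nu\to+\infty$. Otherwise we could pick $\mu_k\to\infty$ with $|\theta(\mu_k)|\ge k^2\br{\mu_k}^{-p}$, and the data $c_{\mu_k}=k^{-2}\br{\mu_k}^p$ would give a divergent sum.

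Choose $N>1$ such that all $\nu\ge N$ are allowed. We introduce a \emph{reference spectrum} $\{\nu^0_n\}$, consisting of the odd integers above $N$ and finitely many further points above $N$. Its canonical product is $\cos(\pi\nu/2)$ times a rational function of $\nu^2$. By adding enough points we make the degree $j$ of that function satisfy $2j+p>0$. Then $|D_n^0|\asymp n^{2j-1}$, so the reference blocks $\cL^0_\mu$ have data in $\cC_p$. They are local by Result 2. Applying $\theta$ to them gives
\begin{equation}
\theta(\mu)=\sum_n\theta(\nu^0_n)\,\theta^0_n(\mu)
\end{equation}
for all allowed $\mu$. By \eqref{thetab}, the right-hand side is an even entire function of type at most $\pi/2$.\hfill$\square$

\subsection{Necessary and sufficient conditions}

\result{
\textbf{Result 4.} Fix a spectrum and $p\in\mathbb R$.

\medskip
(a) The products \eqref{product} converge and have Properties 1) and 2) if and only if (A) and (B) hold.

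\medskip
(b) A family with Properties 1)--3) exists if and only if (A)--(C) hold. It is unique and given by \eqref{product}. Every $\theta\in\cB_p$ then has a unique expansion
\begin{equation}\label{interp}
\theta(\mu)=\sum_n\theta(\nu_n)\,\theta_n(\mu)\,,
\end{equation}
converging absolutely and locally uniformly on $\mathbb C$. Thus $\{\theta_n\}$ is a Schauder basis of $\cB_p$ in this topology.}

\paragraph{Proof of (a).} Duality is automatic. If (A) and (B) hold, then $\theta_n\in\cB_p$. So locality implies the sum rules by Result 3, and the converse is Result 2(a).

Suppose now that Property 1) holds. By Result 3, $\theta_1\in\cB_p$. This gives (B), and shows that $E$ has exponential type $\sigma\le\pi/2$. The Cartwright--Levinson theorem \cite[Lecture 17]{Levin} implies that an even entire function of type $\sigma$, polynomially bounded on the real axis, has $(\sigma/\pi+o(1))R$ zeros with $|\nu|<R$ and $\re\nu>0$. It therefore remains to exclude $\sigma<\pi/2$.

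In that case choose $a>1$ with $a\sigma\le\pi/2$. Let $c\in\cC_p$ be the data of a reference block $\cL^0_\mu$, with $\mu>N$ outside the reference spectrum, and let $Z$ be its Dirichlet series. Define dilated data $c'_{a\nu}=c_\nu$, which also lie in $\cC_p$. Since $\nu\mapsto\theta_n(a\nu)$ belongs to $\cB_p$, the data $c'$ satisfy all the sum rules.

However, $c'$ is not local. Up to finitely many terms, $e^\tau Z(\tau)$ is a power series in $-e^{-2\tau}$ with coefficients of one sign and radius of convergence $1$. By Pringsheim's theorem $Z$ is singular at $i\pi/2$. The Dirichlet series of $c'$ is $Z(a\tau)$, which is singular at $i\pi/(2a)\in\Sigma$. This contradicts Property 1).

\paragraph{Proof of (b).} Given (A), equation \eqref{thetaE} shows that $|\theta_n(\mu)|\asymp1/(n^2|D_n|)$ whenever $E(\mu)\ne0$. So for the products, Property 3) is equivalent to (C). Together with (a), this proves sufficiency.

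Conversely, let $\{\theta_n\}$ be any family with Properties 1)--3). By Result 3, $\theta_n\in\cB_p$. The data of $\cL_\mu$ lie in $\cC_p$ and satisfy the sum rules by duality, so they are local. Applying any $\theta\in\cB_p$ to them gives \eqref{interp} for allowed $\mu$. In particular, an element of $\cB_p$ that vanishes on the spectrum is zero.

Regard $\theta_n$ as an entire function of $w=\nu^2$, of order at most $\frac12$. Suppose it had a zero $w_*$ beyond simple zeros at $\nu_m^2$, $m\ne n$. Then $\theta_n\cdot(w-\nu_n^2)/(w-w_*)$ would be a non-zero element of $\cB_p$ vanishing on the spectrum, which is impossible. Hadamard's theorem now gives \eqref{product}. Conditions (A) and (B) follow from (a), and (C) follows from Property 3).

Finally, \eqref{thetab} and (C) give the stated convergence of \eqref{interp}, which therefore holds on all of $\mathbb C$. Duality fixes the coefficients.\hfill$\square$

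Combining Results 2 and 4 proves the conjecture of \cite{LP2}. Under (A), (B) and \eqref{cond}, a form factor with data in $\cC_p$ is local if and only if $F=\sum_\mu c_\mu\cL_\mu$.

\subsection{Extremality}

The density in (A) is the lowest that polynomially bounded local data can have. In fact this is true even if one only counts sign changes. Let $c\in\cC_p$ be local with infinitely many non-zero terms, and let $s(R)$ be the number of sign changes of $c_\nu$ for $\nu\le R$. Then
\begin{equation}\label{signs}
\liminf_{R\to\infty}\frac{s(R)}R\ge\frac12\,.
\end{equation}
We use a theorem of Eremenko and Novikov \cite[Theorem 1]{EN}: if a real function $f\ne0$ of polynomial growth has Fourier transform vanishing on $(-a,a)$, then its sign changes on $[0,R]$ have lower density at least $a/\pi$. By \eqref{gap}, the measure $m=\sum c_\nu(\delta_\nu+\delta_{-\nu})$ has such a gap with $a=\pi/2$. So does its convolution $f$ with $e^{-x}\mathbf 1_{x>0}$. Since $(e^xf)'=e^xm$, the function $f$ has at most $s(R)+O(1)$ sign changes on $[0,R]$, and \eqref{signs} follows.

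\section{Application: general anomalous dimensions}\label{s5}

We now write the spectrum as in \eqref{anom}. Until Section \ref{growing} we assume only that $\gamma_n$ is bounded, so that (A) holds. Define
\begin{equation}
p_0=2\ta+3-h\,,\qquad\gamma_-=\liminf\gamma_n\,,\qquad\gamma_+=\limsup\gamma_n\,.
\end{equation}

\subsection{An explicit criterion}

The remaining conditions are governed by a discrete Hilbert transform of the anomalous dimensions,
\begin{equation}\label{Phi}
\Phi_n=\sum_{m\ne n}\frac{n^2\,\gamma_m}{m\,(m^2-n^2)}\,.
\end{equation}
Let $G=\sup|\gamma_n|$, $J=\lceil2G\rceil+1$ and $\hat\nu_n=2\ta+2n-h$. We show in Appendix \ref{appC1} that, for large $n$ and real $x$ with $|x-\hat\nu_n|\le G+1$,
\begin{equation}\label{Easym}
|E(x)|\asymp n^{2-p_0}\,e^{\Phi_n}\prod_{|m-n|\le J}|x-\nu_m|\,.
\end{equation}
The last factor is a monic polynomial of fixed degree with roots at bounded distance, so its maximum on this interval is $\asymp1$. For a separated spectrum, letting $x\to\nu_n$ gives $|D_n|\asymp n^{1-p_0}e^{\Phi_n}$. This proves the following.

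\result{
\textbf{Result 5.} For bounded $\gamma_n$,
\[
\text{(B)}\quad\Longleftrightarrow\quad\Phi_n\le(p_0-p)\log n+O(1)\,.
\]
If the spectrum is also separated,
\[
\text{(C)}\quad\Longleftrightarrow\quad\sum_nn^{p_0-p-3}\,e^{-\Phi_n}<\infty\,.
\]}

The spectra of \cite{LP2} have $\Phi_n=O(1)$. For them, Properties 1) and 2) hold exactly when $p\le p_0$, and all three hold exactly when $p_0-2<p\le p_0$.

\subsection{The optimal constant}

\result{
\textbf{Result 6.} Let $\gamma_n$ be bounded. Properties 1) and 2) hold whenever
\begin{equation}\label{upper}
p<p_0+\tfrac32\gamma_--\tfrac12\gamma_+\,.
\end{equation}
If $\gamma_+-\gamma_-<2$, then (C) holds whenever
\begin{equation}\label{lower}
p>p_0-2+\gamma_+\,.
\end{equation}
These two ranges overlap if and only if $\gamma_+-\gamma_-<\frac43$.

\medskip
For any $\gamma_\pm$ with $0\le\gamma_+-\gamma_-<2$ there is a separated spectrum for which (B) is equivalent to \eqref{upper} and (C) is equivalent to \eqref{lower}. If $\gamma_+-\gamma_-\ge\frac43$, that spectrum has no family with Properties 1)--3), for any $p$.}

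By \eqref{dict}, the first statement gives completeness for all form factors with
\begin{equation}
\alpha_F<\ta+1+\tfrac34\gamma_--\tfrac14\gamma_+\,.
\end{equation}

\paragraph{Proof.} The kernel in \eqref{Phi} equals $\frac1{2(m-n)}+\frac1{2(m+n)}-\frac1m$. It is negative for $m<n$ and positive for $m>n$, with
\begin{equation}\label{kern}
\sum_{m<n}\frac{n^2}{m(m^2-n^2)}=-\tfrac32\log n+O(1)\,,\qquad
\sum_{m>n}\frac{n^2}{m(m^2-n^2)}=\tfrac12\log n+O(1)\,.
\end{equation}
Each fixed $m$ contributes $O(1)$. Hence $\Phi_n\le(\frac12\gamma_+-\frac32\gamma_-+o(1))\log n$, and \eqref{upper} follows from Results 4 and 5. The range \eqref{lower} needs an averaged bound on $1/|D_n|$, which we obtain by interlacing in Appendix \ref{appC2}.

For optimality, let $N_1=2$ and $N_{k+1}=2^{N_k}$. For large $k$ set
\begin{equation}
\gamma_n=\begin{cases}\gamma_-\,,&N_{2k}<n\le N_{2k+1}\,,\\ \gamma_++\frac1k\,,&N_{2k+1}<n\le N_{2k+2}\,,\end{cases}
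\end{equation}
and choose the finitely many remaining levels so as to form a spectrum. It is separated because $\gamma_+-\gamma_-<2$. At $n=N_{2k+1}$, equation \eqref{kern} gives
\[
\Phi_n=\big(\tfrac12\gamma_+-\tfrac32\gamma_-+\tfrac1{2k}\big)\log n+O(\log\log n)\,.
\]
Since $k^{-1}\log n\gg\log\log n$, condition (B) fails unless \eqref{upper} holds. For $N/4\le n\le N/2$ with $N=N_{2k+2}$, we have instead
\[
\Phi_n=-\big(\gamma_++\tfrac1k\big)\log N+O(\log\log N)\,.
\]
These terms contribute $N^{p_0-p-2+\gamma_++1/k}(\log N)^{O(1)}$ to the series in Result 5. So (C) fails unless \eqref{lower} holds.\hfill$\square$

\subsection{Schauder bases in a stronger topology}

For many spectra the expansion \eqref{interp} also controls the behaviour at large dimension, so that it can be applied term by term to BOE data. Consider the space $\mathcal P=\bigcap_{q<p_0}\cB_q$, with the norms $\sup_{x\ge0}\br x^q|\theta(x)|$ for $q<p_0$. It does not depend on the $\gamma_n$, and its elements are valid sum rules for all form factors with $\alpha_F<\ta+1$.

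\result{\textbf{Result 7.} If the spectrum is separated, $\gamma_n$ is bounded and $\Phi_n=o(\log n)$, then $\{\theta_n\}$ is an unconditional Schauder basis of $\mathcal P$.}

\paragraph{Proof.} Let $0<\eps<\frac14$. From \eqref{Easym} we get, for $x\ge0$,
\[
|\theta_n(x)|\le C_\eps\,\frac{\br x^{2-p_0+\eps}\,n^{p_0-1+\eps}}{(x+n)(1+|x-2n|)}\,.
\]
In particular $\theta_n\in\mathcal P$. For $\theta\in\mathcal P$ we have $|\theta(\nu_n)|\le Cn^{-p_0+\eps}$, so
\[
\sum_{n>N}|\theta(\nu_n)\theta_n(x)|\le CN^{-\eps}\br x^{2-p_0+\eps}\sum_n\frac{n^{-1+3\eps}}{(x+n)(1+|x-2n|)}\le CN^{-\eps}\br x^{-p_0+5\eps}\,.
\]
The last step follows by splitting the sum at $n=x/4$ and $n=x$. Thus the series \eqref{interp} converges unconditionally in every norm. Its sum is $\theta$ by Result 4, since (A)--(C) hold with $p=p_0-1$. The coefficients are unique by duality.\hfill$\square$

By \eqref{kern}, the hypothesis holds whenever $\gamma_n\to0$. It also holds almost surely when, for large $n$, the $\gamma_n$ are independent, of mean zero and bounded by a constant less than $1$. Indeed, the kernel in \eqref{Phi} is square-summable uniformly in $n$, so Hoeffding's inequality bounds the probability of $|\Phi_n|>\eps\log n$ by $2e^{-\eps^2(\log n)^2/C}$. This is summable in $n$.

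\subsection{Growing anomalous dimensions}\label{growing}

As an unbounded example, take $\gamma_n=u\,n^\beta$ with $u>0$ and $0<\beta\le\frac12$. The counting function of the $\nu_n$ is $\mathfrak n(t)=\frac t2-u't^\beta+O(1)$, with $u'=2^{-1-\beta}u$. At $\zeta=x+i$, integration by parts gives
\[
\log|E(\zeta)|=\re\int_1^\infty\frac{2\zeta^2\,\mathfrak n(t)\,\ud t}{t(\zeta^2-t^2)}+O(\log x)=-\pi u'\cot\big(\tfrac{\pi\beta}2\big)\,x^\beta+O(\log x)\,.
\]
Here we used $\int_0^\infty2\zeta^2t^{\beta-1}(\zeta^2-t^2)^{-1}\ud t=\pi(-i\zeta)^\beta/\sin\frac{\pi\beta}2$, also at $\beta=1$. Since $E$ has only real zeros, $|E(x)|\le|E(x+i)|$, and so (B) holds for every $p$.

This single set of sum rules is therefore complete for \emph{all} polynomially bounded form factors, whatever their $\alpha_F$. The spectrum is separated, so the local block expansion holds as well. Property 3) fails for every $p$, because $E$ itself lies in $\cB_p$ and violates \eqref{interp}.

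\section{Discussion and outlook}\label{s6}

\subsection{Extremal spectra}

Three questions about a spectrum turn out to have different answers. Density, together with the mild condition \eqref{cond}, is enough to produce local solutions. The validity of the dual sum rules is decided by the upper bound (B) on the canonical product. The growth of the solutions is decided by the lower bound (C) on its derivative. For the spectra of \cite{LP2} all three are under control at once, so the distinction does not arise there.

It was argued in \cite{LP2} that extremal solutions of 1d crossing always support local bulk form factors, provided their anomalous dimensions are analytic and decay as a power. Much less is needed. Any separated spectrum with $\Delta_n\sim2n$ supports local form factors. If the spectrum stays asymptotically between the bosonic and fermionic GFF values, so that $0\le\gamma_-\le\gamma_+\le1$, then Result 6 gives all three properties for $p_0-1<p<p_0-\frac12$.

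\subsection{Outlook}

We have worked with absolute bounds on the BOE data. A weaker, conditional bound is discussed in Section 3.4.1 of \cite{LP2}, and our results on the validity of sum rules do not cover it. It would be interesting to know how much regularity of the spectrum is needed in that setting.

The other natural question concerns the crossing equation. Interacting bases for it have been constructed numerically \cite{GPS}, and the existence of solutions that maximise an OPE coefficient has been proved \cite{HL}. Our method relies on the fact that locality becomes a reflection in a single variable $\tau$. We do not know of an equally simple description of crossing.

\appendix

\section{From blocks to exponentials}\label{appA}

\subsection{Fractional integrals}

The map $z=1/\cosh^2\tau$ sends $\Sigma$ onto $\Omega$. It identifies $\tau$ with $-\tau$, is branched only at $\tau=0$, and sends the half-strip $\re\tau>0$ conformally onto $\Omega_0$. Holomorphic functions on $\Omega$ are thus the same as even holomorphic functions on $\Sigma$. Define on $\Omega_0$
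\[
e_\nu(z)=z^{h/2}\,\coth\tau\;e^{-\nu\tau}\,,\qquad Y(z)=\sum_\nu c_\nu e_\nu(z)=z^{h/2}\coth\tau\;Z(\tau)\,.
\]
In $\Sigma$ the function $\tanh\tau$ is odd and holomorphic, and its only zero is a simple one at $\tau=0$. Hence $Y$ extends to $\Omega$ if and only if $Z$ extends to an odd holomorphic function on $\Sigma$. It remains to compare $Y$ with $F$.

The standard identity ${}_2F_1(\frac{\nu+1}2,\frac\nu2+1;\nu+1;z)=(1-z)^{-1/2}\big(\frac2{1+\sqrt{1-z}}\big)^\nu$ and the duplication formula give, with $s=\frac\Delta2+k$,
\begin{equation}\label{series}
g_\nu=\frac1\pi\sum_{k\ge0}\frac{\Gamma(s+\kappa)\Gamma(s-\kappa)}{k!\,\Gamma(\nu+k+1)}\,z^s\,,\qquad
e_\nu=\frac1{\sqrt\pi}\sum_{k\ge0}\frac{\Gamma(s+\frac{1-h}2)\Gamma(s+1-\frac h2)}{k!\,\Gamma(\nu+k+1)}\,z^s\,.
\end{equation}
The ratio of the coefficients depends on $\nu$ and $k$ only through $s$.

Fix $s_0=|\kappa|+h+1$. For $U=\Omega$ or $\Omega_0$, let $\mathcal O(U)$ be the space of holomorphic functions on $U$ for which all the seminorms
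\[
\|f\|_K=\sup_{z\in K,\ 0<t\le1}t^{-s_0}|f(tz)|\,,\qquad K\subset U\text{ compact}\,,
\]
are finite. Given $a>-s_0$ and $b$, choose an integer $\ell\ge0$ with $\ell>a-b$. Using the Pochhammer symbol, define the Erd\'elyi--Kober operator
\[
T_{a,b}f(z)=\frac{(z\partial_z+b)_\ell}{\Gamma(b+\ell-a)}\int_0^1\ud t\;t^{a-1}(1-t)^{b+\ell-a-1}f(tz)\,.
\]
It is continuous on $\mathcal O(U)$: the integral is bounded in each seminorm, and $z\partial_z$ is controlled by Cauchy's estimate on a slightly larger compact set. It multiplies $z^s$ by $\Gamma(s+a)/\Gamma(s+b)$ for $s\ge s_0$. Set
\[
T=\pi^{-1/2}\,T_{\kappa,\frac{1-h}2}\,T_{-\kappa,1-\frac h2}\,,\qquad T'=\pi^{1/2}\,T_{\frac{1-h}2,\kappa}\,T_{1-\frac h2,-\kappa}\,.
\]
Let a superscript $>$ indicate that the terms with $s<s_0$ have been dropped from \eqref{series}. Applying the operators term by term for $|z|<1$ and continuing analytically, we find on $\Omega_0$
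\begin{equation}\label{TT}
Te_\nu^>=g_\nu^>\,,\qquad T'g_\nu^>=e_\nu^>\,.
\end{equation}

\subsection{Proof of Result 1}

The function $r(z)=e^{-2\tau}=\frac{1-\sqrt{1-z}}{1+\sqrt{1-z}}$ maps $\mathbb C\setminus[1,\infty)$ to the unit disc, with $r(0)=0$. For $z$ in a compact $K\subset\Omega_0$ and $0<t\le1$, we therefore have $|r(tz)|\le\min(Ct,e^{-2\eps})$ for some $\eps>0$. If $\Delta\ge2s_0$, no terms are dropped and this gives $\|e_\nu\|_K\le Ce^{-\eps\nu}$. The continuity of $T$ gives a bound of the same form for $g_\nu$. So, for $\nu\in X$,
\begin{equation}\label{decay}
\|e^>_\nu\|_K+\|g^>_\nu\|_K\le Ce^{-\eps\nu}\,.
\end{equation}
The series $F^>=\sum c_\nu g^>_\nu$ and $Y^>=\sum c_\nu e^>_\nu$ thus converge in $\mathcal O(\Omega_0)$, and \eqref{TT} gives
\[
F^>=TY^>\,,\qquad Y^>=T'F^>\,.
\]
They differ from $F$ and $Y$ by finitely many powers of $z$, which are holomorphic on $\Omega$.

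Suppose that $f\in\mathcal O(\Omega_0)$ extends holomorphically to $\Omega$. Given a compact $K\subset\Omega$, choose $t_0$ so small that $t_0K\subset\Omega_0$. Then
\begin{equation}\label{split}
\|f\|_K\le t_0^{-s_0}\Big(\|f\|_{t_0K}+\sup_{z\in K,\ t_0\le t\le1}|f(tz)|\Big)\,,
\end{equation}
so $f\in\mathcal O(\Omega)$. Since $T$ and $T'$ preserve $\mathcal O(\Omega)$, we conclude that $F$ extends to $\Omega$ if and only if $Y$ does.

For \eqref{cont}, the continuity of $T$ bounds $\sup_K|F^>|$ by a seminorm of $Y^>$ in $\mathcal O(\Omega)$, to which we apply \eqref{split}. The first term is bounded by $C\sum|c_\nu|e^{-\eps\nu}$ using \eqref{decay}, and so are the dropped powers. What is left is the supremum of $|Y|$ on a compact subset of $\Omega$. This is at most $C\sup_{K'}|Z|$, by the maximum principle near $\tau=0$.\hfill$\square$

\subsection{Growth of the data}

Equation \eqref{decay} shows that \eqref{subexp} implies convergence of the BOE. Conversely, for large $\nu$ the coefficients in \eqref{series} are positive, with ratio $\asymp s^{h-3/2}$. So $g_\nu(z)\ge e_\nu(z')/C$ for fixed $0<z'<z<1$, and absolute convergence of the BOE implies \eqref{subexp}.

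To prove \eqref{dict}, we use Euler's integral, valid for large $\Delta$ on either side of the negative axis:
\[
\pi|g_\nu(-x)|=\frac{\Gamma(\frac\Delta2+\kappa)}{\Gamma(\frac\Delta2+\kappa+1-h)}\int_0^1\frac{\ud t}t\Big(\frac{xt}{1+xt}\Big)^{\Delta/2}\frac{(1-t)^{\frac\Delta2+\kappa-h}}{[t(1+xt)]^\kappa}\,.
\]
Take $x=R^2$ and $R\le\nu\le2R$. The region $1/R\le t\le2/R$ contributes $\asymp1$ to the integral, so $|g_\nu(-R^2)|\ge R^{h-1}/C$. The polynomial bound then gives $\sum_{R\le\nu\le2R}|c_\nu|=O(R^{2\alpha_F+1-h})$. Summing over $R=2^k$ proves \eqref{dict}.

\section{Closing the contour}\label{appB}

Here we prove \eqref{close}. By \eqref{E3} there are $R_j\to\infty$ with $|E(R_j)|\ge2e^{-R_j}$. By \eqref{E1} and Cauchy's estimate, $|E'(x)|\le e^x$ for large $x$. Hence, for large $j$,
\[
|E(x)|\ge e^{-R_j}\qquad\text{for }R_j\le x\le R_j+e^{-3R_j}\,.
\]
In particular this interval contains no $\nu_n$. Given $\mu$, let $\varrho$ be an endpoint of the interval at distance at least $\frac12e^{-3R_j}$ from $|\mu|$. On the circle $|\nu|=\varrho$, we have $|\nu_n^2-\nu^2|\ge|\nu_n^2-\varrho^2|$ for every $n$, and therefore
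\[
|E(\nu)|\ge|E(\varrho)|\ge e^{-R_j}\,,\qquad|\nu^2-\mu^2|\ge|\varrho^2-\mu^2|\ge e^{-4R_j}\br\mu^2\,.
\]
Deform the line in \eqref{Zmu} to the boundary of the region $\{|\nu|>\varrho,\ \re\nu>L\}$. The residues turn $S^L_\mu$ into $S^\varrho_\mu$. The remaining contour has two parts.
\begin{itemize}
\item Where $|\arg\nu|\le\pi/4$, the integrand is at most $2\varrho\,e^{5R_j-\tau R_j/\sqrt2}\,W(\mu)$. This is exponentially small for $\tau\ge8$.
\item Where $|\arg\nu|\ge\pi/4$, equation \eqref{E2} gives $|E(\nu)|\ge e^{|\nu|}$, because $\pi/(2\sqrt2)>1$. Also $|e^{-\nu\tau}|\le1$, and $|\nu^2-\mu^2|\ge\max(|\nu|^2,\mu^2)\ge\br\mu^2/4$. The integrand is at most $8|\nu|e^{-|\nu|}W(\mu)$.
\end{itemize}
Thus $|Z_\mu-S^\varrho_\mu|\le\eta_jW(\mu)$, with $\eta_j\to0$ independent of $\mu$. When $E(\mu)=0$ this holds trivially, as $Z_\mu=S_\mu^\varrho$. Finally, replacing $\mathbf 1_{\mu<\varrho}$ by $1$ in $S^\varrho_\mu$ costs at most $\mathbf 1_{\mu\ge R_j}e^{-\mu\tau}$. This gives \eqref{close}.

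\section{Bounded anomalous dimensions}\label{appC}

\subsection{Size of the canonical product}\label{appC1}

Let $b=2\ta-h=p_0-3$, so that $\hat\nu_m=2m+b$. The canonical product of the GFF spectrum is a constant multiple of
\begin{equation}\label{Ehat}
\hat E(x)=\frac1{\Gamma(1+\frac{b-x}2)\,\Gamma(1+\frac{b+x}2)}=\frac{\sin\frac\pi2(x-b)}\pi\,\frac{\Gamma(\frac{x-b}2)}{\Gamma(1+\frac{x+b}2)}\,.
\end{equation}
For large $n$ and $|x-\hat\nu_n|\le G+1$, Stirling's formula gives
\[
|\hat E(x)|\asymp n^{2-p_0}\prod_{|m-n|\le J}|x-\hat\nu_m|\,.
\]
Now compare $E$ and $\hat E$ factor by factor. For $|m-n|>J$ we have $|\hat\nu_m-x|\ge3G+3$, and
\begin{align*}
\log\frac{\nu_m-x}{\hat\nu_m-x}&=\frac{\gamma_m}{2(m-n)}+O\big((m-n)^{-2}\big)\,,\\
\log\frac{\nu_m+x}{\hat\nu_m+x}&=\frac{\gamma_m}{2(m+n)}+O\big((m+n)^{-2}\big)\,,\\
\log\frac{\hat\nu_m^2+1}{\nu_m^2+1}&=-\frac{\gamma_m}m+O(m^{-2})\,.
\end{align*}
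The sum of these terms over $|m-n|>J$ is $\Phi_n+O(1)$. For $|m-n|\le J$, the last two ratios are $\asymp1$, while the first replaces $|x-\hat\nu_m|$ by $|x-\nu_m|$. This proves \eqref{Easym}.

\subsection{An averaged bound from interlacing}\label{appC2}

Assume $\gamma_+-\gamma_-<2$. Choose $\gamma_0$ with $\gamma_+-2<\gamma_0<\gamma_-$, and set $\xi_n=\hat\nu_n+\gamma_0$. For $n$ at least some $N$, we have $0<\xi_n<\nu_n<\xi_{n+1}$, with both gaps bounded below. Define
\[
H(w)=\prod_{n\ge N}\frac{1-w/\xi_n^2}{1-w/\nu_n^2}\,,
\]
and write its residue at $w=\nu_n^2$ as $\nu_n^2a_n$. Equation \eqref{Ehat} with $b\to b+\gamma_0$ gives
\begin{equation}\label{an}
|a_n|\asymp n^{-p_0-\gamma_0}/|D_n|\,.
\end{equation}
The product truncated at $n=k$ has the partial fraction expansion $1+\sum_na_n^{(k)}\,w/(w-\nu_n^2)$. Interlacing makes every $a_n^{(k)}$ positive, and $a_n^{(k)}\to a_n$ as $k\to\infty$. Setting $w=-y^2$ and keeping only the terms with $\nu_n\le y$, we obtain
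\[
\sum_{n\ge N,\ \nu_n\le y}a_n\le2H(-y^2)\,.
\]
On the other hand, the mean value theorem gives
\[
\log H(-y^2)\le\sum_{n\ge N}(\gamma_n-\gamma_0)\,\frac{2y^2}{\xi_n(\xi_n^2+y^2)}\le\big(\gamma_+-\gamma_0+o(1)\big)\log y\,.
\]
Combining these two bounds with \eqref{an},
\[
\sum_{R\le n\le2R}\frac1{n^{p+2}|D_n|}\le R^{\,p_0-p-2+\gamma_++o(1)}\,.
\]
Summing over $R=2^k$ proves (C) in the range \eqref{lower}.

\begin{thebibliography}{99}

\bibitem{KL} D.~Kabat and G.~Lifschytz, \emph{Locality, bulk equations of motion and the conformal bootstrap}, JHEP \textbf{10} (2016) 091.

\bibitem{LP1} N.~Levine and M.~F.~Paulos, \emph{Bootstrapping bulk locality. Part I: Sum rules for AdS form factors}, arXiv:2305.07078.

\bibitem{LP2} N.~Levine and M.~F.~Paulos, \emph{Bootstrapping bulk locality. Part II: Interacting functionals}, arXiv:2408.00572.

\bibitem{Lop1} M.~Loparco, G.~Mathys, J.~Penedones, J.~Qiao and X.~Zhao, \emph{Locality constraints in AdS$_2$ without parity}, arXiv:2511.20749.

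\bibitem{Lop2} M.~Loparco, G.~Mathys, J.~Penedones, J.~Qiao and X.~Zhao, \emph{QFT as a set of ODEs}, arXiv:2601.04310.

\bibitem{DL} F.~De Cesare and M.~Loparco, \emph{QFT as a set of ODEs: higher dimensions}, arXiv:2607.00079.

\bibitem{Koo} T.~H.~Koornwinder, \emph{A new proof of a Paley--Wiener type theorem for the Jacobi transform}, Ark.\ Mat.\ \textbf{13} (1975) 145.

\bibitem{Ber} V.~Bernstein, \emph{Le\c cons sur les progr\`es r\'ecents de la th\'eorie des s\'eries de Dirichlet}, Gauthier-Villars (1933).

\bibitem{Levinson} N.~Levinson, \emph{Gap and Density Theorems}, AMS (1940).

\bibitem{Pav} B.~S.~Pavlov, \emph{Basicity of an exponential system and Muckenhoupt's condition}, Soviet Math.\ Dokl.\ \textbf{20} (1979) 655.

\bibitem{LS} Yu.~I.~Lyubarskii and K.~Seip, \emph{Complete interpolating sequences for Paley--Wiener spaces and Muckenhoupt's $(A_p)$ condition}, arXiv:math/9511212.

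\bibitem{Kad} M.~I.~Kadets, \emph{The exact value of the Paley--Wiener constant}, Soviet Math.\ Dokl.\ \textbf{5} (1964) 559.

\bibitem{Boas} R.~P.~Boas, \emph{Entire Functions}, Academic Press (1954).

\bibitem{Levin} B.~Ya.~Levin, \emph{Lectures on Entire Functions}, AMS (1996).

\bibitem{EN} A.~Eremenko and D.~Novikov, \emph{Oscillation of Fourier integrals with a spectral gap}, J.\ Math.\ Pures Appl.\ \textbf{83} (2004) 313, arXiv:math/0301060.

\bibitem{GPS} K.~Ghosh, M.~F.~Paulos and N.~Suchel, \emph{Solving 1D crossing and QFT$_2$/CFT$_1$}, arXiv:2503.22798.

\bibitem{HL} F.~Her\v cek and N.~Levine, \emph{Existence of extremal solutions in the 1d conformal bootstrap}, arXiv:2611.09867.

\end{thebibliography}

\end{document}
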